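# Exact Self-Similar Law of Acoustic Emission Before Failure of a Hierarchical Fibre Bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy released before rupture is studied for the time-dependent hierarchical fibre bundle under increasing pressure. An exact law is derived for the whole interval between zero load and rupture. Near rupture it is proved to become a power law with a log-periodic amplitude, whose exponent and frequency do not depend on the log-concave distribution of the fibre thresholds. The oscillations are present for all energy exponents outside a discrete set. Self-similar approximants are constructed whose relative error tends to zero geometrically and uniformly on the whole interval. The results hold for every breakdown exponent $\rho>1$, provided that each block has at least $\rho^2$ sub-blocks.

## 1 Introduction

A heterogeneous material emits acoustic signals long before it breaks. Near the rupture pressure $p_c$, the cumulative energy of these signals is commonly fitted [1,2] by
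$$E(p)\approx E(p_c)+(p_c-p)^\alpha\{B_0+B_1\cos[\omega\ln(p_c-p)+\varphi]\}.\tag{1}$$
Moura and Yukalov [3] asked for a mathematically grounded law valid at all pressures below $p_c$. They proposed a self-similar exponential extrapolation of Eq. (1), and conjectured that its main parameters are universal. The extrapolation was taken to second order in [4] and extended to many harmonics in [5]. All these formulas take the critical behaviour as an input, and none comes with an error estimate.

The standard mechanical model for such precursors is the hierarchical bundle of Newman et al. [6,7], in which a sequence of failures resembling a log-periodic one was found numerically. The work closest to ours is that of Saleur, Sammis and Sornette [8], who obtained log-periodic corrections for this bundle by a renormalization-group argument. Evidence that the infinite bundle has a nonzero lifetime is given in [9]. To our knowledge, neither the convergence of the renormalization flow nor the presence of oscillations has been proved. The central limit theorems for hierarchical sequences [10] do not apply, since they require a smooth recursion. The theory of oscillating amplitudes in [11,12] treats the iteration of a map of one variable, whereas here a whole probability distribution is iterated.

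The aim of the present paper is to solve the problem of [3] for this model, deriving both the law on the whole interval and its critical form.

## 2 Modelling

### 2.1 The bundle

Fix an integer $c\ge2$. A block of level $0$ is a fibre. A block of level $n+1$ consists of $c$ blocks of level $n$, called siblings. When all fibres of a block have broken, its load is shared equally among its surviving siblings. The bundle is a block of level $N$, and the external load per fibre, $p$, grows from zero at unit rate.

Fibre $i$, carrying the load $p_i$, breaks when $\int p_i^\rho\,dp$ reaches a threshold $X_i$. The thresholds are independent, with a log-concave density $f$ that is continuous on $[0,\infty)$ and positive on $(0,\infty)$. The usual choice [7] is $f(s)=e^{-s}$.

A break releases the energy $p_i^q$. Thus $q=0$ corresponds to a fixed fracture energy, $q=1$ to the Benioff strain, and $q=2$ to the elastic energy. Let $E_N(p)$ be the energy released up to pressure $p$, divided by the number $c^N$ of fibres.

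The *clock* of a block is the integral of the $\rho$-th power of its load per initial fibre. The clock of the whole bundle is $s(p)=p^{\rho+1}/(\rho+1)$. Measured by its own clock, the history of a block depends only on its own thresholds.

While $\nu$ sub-blocks survive, their clocks run $(c/\nu)^\rho$ times faster than the clock of their block. Hence the lifetime $T_n$ of a block obeys the known recursion [6,7]
$$T_{n+1}=\sum_{k=1}^c w_kX_{(k)},\qquad w_k=\Big(\frac{c-k+1}{c}\Big)^\rho-\Big(\frac{c-k}{c}\Big)^\rho ,\tag{2}$$
where $X_{(1)}<\dots<X_{(c)}$ are $c$ independent copies of $T_n$, put in order. We write $f_n,F_n,m_n,\sigma_n$ for the density, distribution function, mean and standard deviation of $T_n$, and put $\bar F_n=1-F_n$.

Throughout, we assume
$$\rho\ge1,\qquad q\ge0,\qquad \gamma\equiv\rho+q>1,\qquad w_1<c^{-1/2}.\tag{3}$$
The weights $w_k$ are nonincreasing and sum to one. By Bernoulli's inequality, the last condition holds whenever $c\ge\rho^2$. For $c=2$ it reads $\rho<\log_2(2+\sqrt2)\approx1.77$.

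Now follow one fibre. Let $g_n$ be the density of its breaking time in the clock of its level-$n$ block, weighted by the $q$-th power of its load relative to the load per initial fibre of that block. Let $t_1<\dots<t_{c-1}$ be the lifetimes of the siblings of that block. When the clock of the block shows $r$, the clock of its parent shows
$$H(r)=w_cr+\sum_{k<c}w_k\min(r,t_k).$$
Put $R(s)=H^{-1}(s)\ge s$ and $\nu(s)=1+\#\{k:t_k>R(s)\}$. At this moment the load is amplified by $c/\nu$, and $R'=(c/\nu)^\rho$. The siblings are independent of the block, so
$$g_0=f,\qquad g_{n+1}(s)=\mathbb E\big[(c/\nu(s))^\gamma\,g_n(R(s))\big],\qquad \mathbb E\,E_N(p)=\int_0^pu^\gamma g_N(s(u))\,du.\tag{4}$$

### 2.2 The law

Below, $C$ and $\delta$ denote positive constants, and $\theta$ a constant in $(0,1)$. They may change from line to line.

**Theorem.** *Assume (3). There exist numbers $\lambda\in[c^{-1/2},w_1\sqrt c\,]$ and $\alpha<1$, a positive continuous function $G$ on $\mathbb R$, and a positive continuous function $P$ of period $\ln(1/\lambda)$, all depending only on $c,\rho,q$. There also exist $s_c,A,D>0$, depending in addition on $f$, such that the following statements hold.*

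*(i) As $N\to\infty$, the rupture pressure converges in probability to the number $p_c$ defined by $s(p_c)=s_c$. For $p<p_c$, the energy $E_N(p)$ of a single sample converges in mean to*
$$E(p)=\int_0^pu^\gamma g(s(u))\,du,\qquad g=\lim_{N\to\infty}g_N.\tag{5}$$
*For $0\le s<s_c$,*
$$|g(s)-g_N(s)|\le(c-1)\|f\|_\infty\sum_{n\ge N}c^{\gamma(n+1)}\exp\Big\{1-\frac{s_c-s}{\sigma_0(w_1\sqrt c)^n}\Big\}.\tag{6}$$

*(ii) As $x\to0^+$,*
$$g(s_c-x)=A\,(x/D)^{\alpha-1}\big[P(\ln(x/D))+O(x^\delta)\big].\tag{7}$$
*If $q=0$, then $0<\alpha<1$. If $q\ge1$, then $\alpha<0$.*

*(iii) Let $f(0)>0$. Put $U(z)=\lambda^{\alpha-1}G(z/\lambda)/G(z)$ and*
$$g_N^*(s)=g_N(s)\prod_{n=N}^\infty U\Big(\frac{s-s_c}{D\lambda^n}\Big),\qquad E_N^*(p)=\int_0^pu^\gamma g_N^*(s(u))\,du.\tag{8}$$
*Then*
$$\sup_{0<p<p_c}\Big|\frac{E_N^*(p)}{E(p)}-1\Big|\le\sup_{0\le s<s_c}\Big|\frac{g_N^*(s)}{g(s)}-1\Big|\le C\theta^N.\tag{9}$$

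*(iv) For fixed $c$ and $\rho$, the function $P$ is nonconstant, except possibly for a set of $\gamma$ with no accumulation point in $(1,\infty)$. If $c=2$, each Fourier coefficient of $P$ is nonzero outside such a set.*

The derivation has three steps. We prove that the flow (2) converges, we solve Eq. (4) at the fixed point, and we detect the oscillations by continuing $\gamma$ into the complex plane.

### 2.3 Lifetime of a large block

In Lemmas 1–4, the initial law is an arbitrary log-concave law on $\mathbb R$, and the constants depend only on $c$ and $\rho$. The ordered sample has the log-concave density $c!\prod f_n(x_k)\mathbf 1_{x_1<\dots<x_c}$. By Prékopa's theorem, every $f_n$ is therefore log-concave.

We use the following standard facts [13,14]. A density $f$, positive on an interval and with distribution function $F$, is log-concave exactly when $f\circ F^{-1}$ is concave. In that case, with mean $m$ and standard deviation $\sigma$,
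$$\delta\le\sigma\|f\|_\infty\le1,\qquad \delta\min(F,\bar F)\le\sigma f\le Ce^{-\delta|x-m|/\sigma},\qquad \mathbb P(|X-m|\ge t\sigma)\le e^{1-t}.\tag{10}$$

Define the operator
$$K_nv(s)=\mathbb E\Big[\sum_kw_kv(X_{(k)})\,\Big|\,T_{n+1}=s\Big].$$
It leaves affine functions unchanged. The first lemma is a version of Efron's monotonicity theorem [15] for order statistics.

**Lemma 1.** *The law of $X_{(k)}$ given $T_{n+1}=s$ increases with $s$ in the likelihood-ratio order. Hence $K_n$ preserves monotonicity and does not increase Lipschitz constants.*

*Proof.* A kernel $a(x,r)\ge0$ is TP$_2$ if $a(x,\cdot)$ increases with $x$ in the likelihood-ratio order. Compositions of TP$_2$ kernels are TP$_2$. For TP$_2$ kernels that are log-concave in $r$, the property is also preserved by convolution in $r$ and by the substitution $r\to r-wx$ with $w\ge0$ [16].

Define
$$a_2(x,r)=w_1^{-1}f_n(r/w_1)\mathbf 1_{r<w_1x},\qquad a_{k+1}(x,r)=\int\mathbf 1_{y<x}f_n(y)\,a_k(y,r-w_ky)\,dy.$$
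These kernels describe $\sum_{j<k}w_jX_{(j)}$ at $X_{(k)}=x$. By induction they are log-concave and TP$_2$. The same holds for the kernels $b_k$ built from the indices $j>k$.

The joint density of $(X_{(k)},T_{n+1})$ is $c!f_n(x)[a_k(x,\cdot)*b_k(x,\cdot)](s-w_kx)$, with $a_1$ and $b_c$ omitted. It is therefore TP$_2$. Finally, if $v$ is 1-Lipschitz, then $x\pm v$ are nondecreasing, and so are $x\pm K_nv$. ∎

The operators $K_n$ are the linearization of the flow. Let $Q_0,Q_1$ be the quantile functions of two log-concave laws, and put $Q_t=(1-t)Q_0+tQ_1$. The function $1/Q_t'$ is a harmonic mean of positive concave functions, hence concave, so $Q_t$ again defines a log-concave law.

Take the thresholds $Q_t(\xi_i)$, with $\xi_i$ independent and uniform. The lifetime $T_n$ is a piecewise linear Lipschitz function of the thresholds, and ties have probability zero. Conditioning at each level on the lifetimes of the sub-blocks gives, for $0<t<1$,
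$$\mathbb E[\partial_tT_n\mid T_n]=v_n(T_n),\qquad v_n=K_{n-1}\cdots K_0v_0,\qquad v_0=(Q_1-Q_0)\circ Q_t^{-1}.\tag{11}$$

**Lemma 2.** *For all $n,j\ge0$, $\ \delta c^{-j/2}\le\sigma_{n+j}/\sigma_n\le(w_1\sqrt c)^j$.*

*Proof.* The right side of (2) is $w_1$-Lipschitz in each input. The Efron–Stein inequality then gives $\sigma_{n+1}^2\le cw_1^2\sigma_n^2$.

For the lower bound we may take $n=0$ and $\sigma_0=1$. Let $Q_0(u)=u$, and let $Q_1$ be the given quantile function. By (10), $Q_1'\ge1$, so $v_0$ is nondecreasing. Lemma 1 and Eq. (11) give $\partial_t\sigma_j^2=2\,\mathrm{Cov}(T_j,v_j(T_j))\ge0$. It thus suffices to treat uniform thresholds.

For these, the distribution function of $T_2$ at distance $d$ from an end of its support differs from $0$ or $1$ by an amount of order $d^{c^2}$. By log-concavity, $f_2$ is of order $d^{c^2-1}$ there, and $|f_2'/f_2|\le C/d$. Hence $f_2$ has a finite Fisher information $\mathcal I$. Now $T_j$ is a translation-equivariant function of $c^{j-2}$ independent copies of $T_2$. The Cramér–Rao inequality gives $\sigma_j^2\ge c^{2-j}/\mathcal I$ for $j\ge2$. ∎

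To control the tails, put $W_n=1+\ln(\|f_n\|_\infty/f_n)$ and $V_n=W_n^2$. By (10),
$$W_n(x)\ge\delta|x-m_n|/\sigma_n,\qquad \mathbb E\,V_n(T_n)^2\le C.$$
Fix $\beta$ with $w_1<\beta<c^{-1/2}$. This is possible by (3).

**Lemma 3.** *The density $f_{n+1}$ is $C/\sigma_n^2$-Lipschitz. If $|v|\le V_n$, then $K_nv=u+r$, where $u$ is $C/\sigma_n$-Lipschitz and $|r|\le\beta V_{n+1}$.*

*Proof.* Scale so that $\sigma_n=1$, and put $\Psi=\sum_kW_n(x_k)$. On the slice $\sum w_kx_k=s$, the conditional density of the ordered sample is at most $Ce^{W_{n+1}(s)-\Psi}$. For each $\varepsilon>0$, the integral of $\Psi^2e^{-\varepsilon\Psi}$ over the slice is bounded uniformly in $s$. Splitting at $\Psi=W_{n+1}(s)/(1-\varepsilon)$, we find
$$K_nV_n(s)\le w_1\mathbb E[\Psi^2\mid T_{n+1}=s]\le w_1(1-\varepsilon)^{-2}V_{n+1}(s)+C_\varepsilon.$$
Hence there is a constant $W'$ such that $|K_nv|\le\beta V_{n+1}$ wherever $W_{n+1}\ge W'$.

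Next, $f_{n+1}K_nv$ is a fixed linear combination of the slice integrals of $v(x_k)\prod_if_n(x_i)\mathbf 1_{x_1<\dots<x_c}$. In the $k$-th integral, use the constraint to eliminate some $x_j$ with $j\ne k$. Increasing $s$ by $w_jh$ shifts $x_j$ by $h$. Since $|v|f_n\le C$, the integrand changes by at most
$$C\prod_{i\ne j,k}f_n(x_i)\Big[|f_n(x_j+h)-f_n(x_j)|+\mathbf 1\{|x_j-x_{j-1}|\le h\text{ or }|x_j-x_{j+1}|\le h\}\Big].$$
Both $x_j$ and $x_j-x_{j\pm1}$ are affine in $x_k$ with nonzero slopes, and $f_n$ has total variation at most 2. Integrating first over $x_k$ bounds the change by $Ch$. So $f_{n+1}K_nv$ is $C$-Lipschitz. The choice $v=1$ shows the same for $f_{n+1}$.

Finally, let $\chi\in[0,1]$ be a Lipschitz function of $f_{n+1}$ that equals 1 where $W_{n+1}\le W'$ and 0 where $W_{n+1}\ge W'+1$. Take $u=\chi K_nv$ and $r=(1-\chi)K_nv$. ∎

We now combine this tail estimate with mixing in the bulk, using a tuned norm as in the proof of Harris's ergodic theorem by Hairer and Mattingly [17]. For a constant $B$, let $\|v\|_n$ be the infimum of $a+Bb$ over all decompositions
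$$v=\text{affine}+u+r,\qquad u\text{ is }a\text{-Lipschitz},\qquad |r|\le b\,\sigma_nV_n.$$

**Lemma 4.** *For a suitable $B$, $\ \|K_{n-1}\cdots K_0v\|_n\le C\theta^n\|v\|_0$.*

*Proof.* Single steps are bounded by Lemmas 1–3. It suffices to find $m$ such that $\mathcal K=K_{n+m-1}\cdots K_n$ is a strict contraction, uniformly in $n$. Write $\sigma,W,V$ for the quantities at level $n+m$.

*The remainder.* Let $|r|\le\sigma_nV_n$. Iterate Lemma 3, and use Lemma 2 together with $\beta\sqrt c<1$. This splits $\mathcal Kr$ into a part with Lipschitz constant
$$C\sum_{j<m}\beta^j\sigma_n/\sigma_{n+j}\le C_1$$
and a part bounded by $C_1(\beta\sqrt c)^m\sigma V$. Here $C_1$ does not depend on $m$. Take $B=4C_1$. Then $\|\mathcal Kr\|_{n+m}\le B/2$ for all large $m$.

*Choice of the bulk.* Divide the interval $I=\{W\le W''\}$ into $M$ equal cells of length $\eta$. Outside $I$ we have $\mathrm{dist}(x,I)\le C\sigma V(x)/W''$, and $|I|\le CW''\sigma$. Taking first $W''$ and then $M$ large, we obtain
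$$4B\,[\eta+\mathrm{dist}(x,I)]\le\tfrac12\sigma V(x).\tag{12}$$

Since $f_{n+m}$ is $C/\sigma^2$-Lipschitz, $|I|\ge\delta\sigma$. For the same reason, $\min(F_{n+m},\bar F_{n+m})$ is bounded below on a neighbourhood $I^+$ of $I$ whose margin is a fixed multiple of $\sigma$. Increase $M$ so that $\eta$ is small compared with this margin, and then fix a large $m\ge M$.

Equation (2) implies $F_{j+1}\le cF_j$ and $\bar F_{j+1}\le c\bar F_j$. By (10), all the densities $f_j$ with $n\le j\le n+m$ therefore lie between two positive multiples of $1/\sigma$ on $I^+$.

*Mixing.* For a cell $[s,s+\eta]$ and $n\le j<n+m$, let $\mu$ and $\mu'$ be the laws of $X_{(1)}$ given $T_{j+1}=s$ and given $T_{j+1}=s+\eta$. The law $\mu$ is supported on $(-\infty,s]$. By Lemma 1, for $s-\eta\le y\le s+\eta/2$,
$$\mu(-\infty,y]-\mu'(-\infty,y]\ \ge\ \mu(-\infty,s-\eta]\;\mu'(s+\eta/2,\infty).$$
Both factors on the right are bounded below. Indeed, each event contains a part of its slice, of volume at least $\delta\eta^{c-1}$, on which all coordinates lie in $I^+$.

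The same argument with $X_{(c)}$ covers $s+\eta/2\le y\le s+2\eta$. Thus, for continuous nondecreasing $v$ and a fixed $\varepsilon_1>0$,
$$K_jv(s+\eta)-K_jv(s)\ge\varepsilon_1[v(s+2\eta)-v(s-\eta)].$$
Since $m\ge M$, the increment of $\mathcal Kv$ over any cell is at least $\varepsilon_1^m$ times the increment of $v$ over $I$.

*The Lipschitz part.* Let $u$ be 1-Lipschitz, with mean slope $d$ on $I$. Apply the last statement to $x\pm u$. It gives a fixed $\varepsilon\in(0,1)$ such that $\tilde u=\mathcal Ku-\varepsilon dx$ has mean slope in $[-1+\varepsilon,1-\varepsilon]$ on every cell. Also $|\tilde u'|\le1+\varepsilon$.

Let $[\,\cdot\,]$ denote truncation to $[-1+\varepsilon,1-\varepsilon]$, so that $|[\tilde u']-\tilde u'|\le2\varepsilon$. Define $u_1'=[\tilde u'+h]$. Here $h=0$ outside $I$, and on each cell $h$ is a constant chosen so that $u_1'$ and $\tilde u'$ have the same integral there.

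On a cell, $[\tilde u'+h]-[\tilde u']$ has constant sign, so $\int|u_1'-\tilde u'|\le4\varepsilon\eta$. Let $u_1$ agree with $\tilde u$ at the ends of the cells. Then $|\tilde u-u_1|\le4\varepsilon[\eta+\mathrm{dist}(x,I)]$. By (12),
$$\|\mathcal Ku\|_{n+m}\le(1-\varepsilon)+\varepsilon/2<1.$$
Together with the bound on the remainder, this proves the contraction. ∎

**Proposition 5.** *There exist $\lambda\in[c^{-1/2},w_1\sqrt c\,]$ and a random variable $Y$ with an everywhere positive log-concave density $f_*$, both depending only on $c$ and $\rho$, such that $\sum_kw_kY_{(k)}$ has the law of $\lambda Y$. For each $f$ there are $s_c,D>0$ such that the law of $(T_n-s_c)/(D\lambda^n)$ is within $C\theta^n$ of the law of $Y$ in total variation.*

*Proof.* Join two log-concave laws of mean 0 and variance 1 by the path $Q_t$. Then $|v_0'|\le1/\min(t,1-t)$.

Put $Z_n=(T_n-m_n)/\sigma_n$. By (11), $\mathbb E[\partial_tZ_n\mid T_n]$ equals $\sigma_n^{-1}$ times the difference between $v_n$ and its $L^2$ projection on affine functions. By Lemma 4, its $L^2$ norm is at most $C\theta^n/\min(t,1-t)$. This norm is also at most $Cc^n$, because $|\partial_tT_n|\le\max_i|(Q_1-Q_0)(\xi_i)|$ and $\sigma_n\ge\delta c^{-n/2}$.

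Test against smooth 1-Lipschitz functions and integrate the smaller of the two bounds over $t$. The two resulting laws of $Z_n$ are within Wasserstein distance $Cn\theta^n$.

Apply this to the standardized laws of $T_0$ and $T_1$. It follows that $Z_n$ converges in law at a geometric rate, and the limit $Z$ is the same for all initial laws. The tails are uniformly exponential, and (2) is Lipschitz. Hence
$$\sigma_{n+1}/\sigma_n=\lambda+O(\theta^n),\qquad (m_n-m_{n+1})/\sigma_n=\Delta+O(\theta^n),$$
with universal $\lambda$ and $\Delta$. Lemma 2 gives the bounds on $\lambda$.

Put $D=\lim\sigma_n\lambda^{-n}$, $s_c=\lim m_n$ and $Y=Z+\Delta/(1-\lambda)$. The rescaled densities are uniformly Lipschitz by Lemma 3, so the convergence is geometric in total variation as well. The fixed-point relation follows from (2).

The support of $Y$ is an interval invariant under multiplication by $\lambda$, so its ends are zero or infinite. If the left end were zero, the distribution function $F_*$ of $Y$ would satisfy
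$$F_*(y)\le cF_*(\lambda y)F_*(\lambda y/w_c)^{c-1}=o(F_*(y))\qquad(y\to0^+),$$
which is impossible. The right end is treated in the same way. So $f_*>0$ everywhere. In particular, $\mathbb P(T_n<s_c)>0$ for large $n$, and hence $s_c>0$. ∎

### 2.4 The scaling function

Compute $R$ and $\nu$ with siblings distributed as $Y$, and define
$$L_j\phi(z)=\mathbb E[\phi(R(\lambda z));\ \nu(\lambda z)=j],\qquad L(\gamma)=\sum_{j=1}^c(c/j)^\gamma L_j.$$
Let $L^{(n)}$ be defined like $L(\gamma)$, but with siblings distributed as $(T_n-s_c)/(D\lambda^n)$.

A block is alive when any of its $c$ sub-blocks is, and it fails when the last of them fails. Counting these sub-blocks gives two identities:
$$L(1)\bar F_*=\bar F_*,\qquad L_1f_*=\kappa_1f_*,\qquad \kappa_1=c^{-1-\rho}/\lambda.\tag{13}$$

We work with continuous functions on $J=\mathbb R$ or on $J=[0,\infty)$; the latter is possible because $R(s)\ge s$. The norm is $\sup|\phi|/e$, where $e(z)=1$ for $z\le z_0$ and $e(z)=\exp(\sqrt{z_0}-\sqrt z)$ for $z>z_0$. We have $L_c\phi(z)=\bar F_*(\lambda z)^{c-1}\phi(\lambda z)$. For large $z_0$, it follows that $\|L_c\|=1$ on the line and $\|L_c\|<1$ on the half-line.

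Note that $c^\rho\lambda>1$. Take a small $\varepsilon>0$ and a large $z$. If all sibling lifetimes are below $\varepsilon z$, then $R(\lambda z)\ge c^\rho(\lambda-\varepsilon)z\ge(1+\delta)z$. The opposite event has probability at most $Ce^{-\delta z}$. Therefore
$$\mathbb E\,e(R(\lambda z))\le Ce(z)e^{-\delta\sqrt z}\qquad(z\ge0),\tag{14}$$
and the same holds for the rescaled $T_n$, uniformly in $n$. Using Proposition 5 for $z\le n$ and (14) for $z>n$ gives a bound that tends to zero. Placing the dividing point instead at $z=\varepsilon n^2$, with $\varepsilon$ small, gives
$$\|L^{(n)}-L(\gamma)\|\le C\theta^n.\tag{15}$$

For $j<c$, the operator $L_j$ has a kernel that is supported on $r>\lambda z$, and is positive and log-concave there. The kernel is thus continuous there, and by Scheffé's lemma it depends continuously on $z$ in $L^1(dr)$. Moreover, $L_je/e\to0$ as $z\to+\infty$ by (14), and as $z\to-\infty$ because then no sibling is likely to have failed. By the Arzelà–Ascoli theorem, $L_j$ is compact for $j<c$.

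**Lemma 6.** *Let $L=\sum t_jL_j$, with $t_j\ge0$ and $t_1>0$, have spectral radius $\kappa>t_c\|L_c\|$. Then $\kappa$ is an algebraically simple eigenvalue with a strictly positive eigenfunction, and the rest of the spectrum lies in a smaller disc. The left eigenvector $\Lambda$ is strictly positive on every $\phi\ge0$ that is not identically zero on $(0,\infty)$.*

*Proof.* The essential spectral radius is at most $t_c\|L_c\|$. For a positive operator whose spectral radius exceeds its essential spectral radius, the spectral radius is an eigenvalue with nonnegative right and left eigenvectors [18]. The spectrum outside the essential radius consists of isolated eigenvalues of finite multiplicity.

The functional $\Lambda$ cannot vanish on all compactly supported functions. Otherwise it would vanish on the ranges of $L_j$ for $j<c$, giving $\kappa\Lambda=t_c\Lambda L_c$, which contradicts $\kappa>t_c\|L_c\|$. If $\phi\ge0$ is positive at $z_1>0$, then $L^m\phi>0$ for $z<z_1\lambda^{-m}$. These two facts prove the claim about $\Lambda$.

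Let $L\phi=\zeta\phi$ with $|\zeta|=\kappa$, and suppose that $\phi=0$ on $[0,\infty)$. If $J=\mathbb R$, then
$$\kappa\sup_{[-\varepsilon,0]}|\phi|\le(t_c+o(1))\sup_{[-\varepsilon,0]}|\phi|\qquad(\varepsilon\to0).$$
So $\phi$ vanishes on some $[-\varepsilon,\infty)$, then on $[-\varepsilon/\lambda,\infty)$, and so on. Hence a nonzero $\phi$ is nonzero somewhere on $(0,\infty)$. In particular, the nonnegative eigenfunction is strictly positive.

The function $L|\phi|-\kappa|\phi|$ is nonnegative and is annihilated by $\Lambda$, so it vanishes on $[0,\infty)$. Equality at $z=0$ forces $\phi$ to have constant phase on $[0,\infty)$. It follows that $\zeta=\kappa$ and $\phi(0)\ne0$, so the eigenspace is one-dimensional. There is no Jordan block, because $\Lambda$ is positive on the eigenfunction. ∎

For $\gamma>1$, Eq. (13) gives $L(\gamma)\bar F_*>\bar F_*$. So Lemma 6 applies on the half-line, and applying $\Lambda$ shows that the spectral radius there exceeds 1. The spectral radius $\kappa$ on the line is at least as large, so Lemma 6 applies on the line too.

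Let $\Pi$ be the spectral projection for $\kappa$. Define $G$ and $\alpha$ by
$$G=\Pi f_*>0,\qquad L(\gamma)G=\kappa G,\qquad \kappa=\lambda^{\alpha-1}>1.\tag{16}$$

If no sibling has failed by time $z$, then $R(z)=z$ and $\nu(z)=c$. Therefore
$$|\kappa G(z/\lambda)-G(z)|\le CF_*(z),\qquad \kappa G(z/\lambda)\ge\bar F_*(z)^{c-1}G(z).\tag{17}$$
Since $F_*$ decays exponentially at $-\infty$, the limit
$$\Gamma(z)=\lim_{j\to\infty}\kappa^jG(z\lambda^{-j})=G(z)\prod_{j\ge0}U(z\lambda^{-j})\tag{18}$$
exists locally uniformly on $z<0$ and is positive. It satisfies $\Gamma(\lambda z)=\kappa\Gamma(z)$. This defines the periodic function $P$ through
$$\Gamma(z)=|z|^{\alpha-1}P(\ln|z|).$$
The first bound in (17) also gives $|\Gamma(z)-G(z)|\le Ce^{-\delta|z|}$ for $z\le-1$.

### 2.5 Derivation of statements (i)–(iii)

*Statement (i).* The convergence of the rupture pressure follows from Proposition 5. As in (17),
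$$|g_{n+1}(s)-g_n(s)|\le(c-1)c^\gamma\|g_n\|_\infty F_n(s),\qquad g_{n+1}(s)\ge\bar F_n(s)^{c-1}g_n(s).\tag{19}$$
The weights are nonincreasing, so $m_n$ decreases to $s_c$. By (10), $F_n(s)\le e^{1-(s_c-s)/\sigma_n}$ for $s<s_c$. Together with $\|g_n\|_\infty\le c^{\gamma n}\|f\|_\infty$ and Lemma 2, this proves (6). In particular, $\mathbb E\,E_N(p)\to E(p)$.

Fix $n$, and let $\tilde E$ be the energy obtained by loading each level-$n$ block separately with the pressure $p$. By the law of large numbers, $\tilde E\to\mathbb E\,E_n(p)$ in mean as $N\to\infty$.

Call such a block *good* if all its siblings, and all siblings of its ancestors, have lifetimes exceeding $s(p)$. A good block evolves in the same way in both systems. Goodness is independent of the block's own thresholds, and has probability at least
$$\pi_n=\prod_{j\ge n}\bar F_j(s(p))^{c-1},$$
which tends to 1 as $n\to\infty$. The energy of the good blocks is at most $E_N$ and at most $\tilde E$. Hence
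$$\mathbb E|E_N-\tilde E|\le\mathbb E\,E_N+(1-2\pi_n)\,\mathbb E\,E_n.$$
The right side vanishes as $N\to\infty$ and then $n\to\infty$. This proves (i).

*Statement (ii).* Extend $g_0$ to $s<0$ by the value $f(0)$; this does not affect Eq. (4) for $s\ge0$. Put
$$\hat g_n(z)=\kappa^{-n}g_n(s_c+D\lambda^nz),$$
so that $\hat g_{n+1}=\kappa^{-1}L^{(n)}\hat g_n$. With $L=L(\gamma)$,
$$\hat g_n=(L/\kappa)^{n-n_0}\hat g_{n_0}+\kappa^{-1}\sum_{k=n_0}^{n-1}(L/\kappa)^{n-1-k}(L^{(k)}-L)\hat g_k.$$
We have $(L/\kappa)^n=\Pi+O(\theta^n)$. By (15) and Gronwall's inequality, the sequence $\hat g_n$ is bounded, and then
$$\|\hat g_n-AG\|\le C\theta^n\tag{20}$$
for some $A\ge0$.

To see that $A>0$, fix a nonzero $\chi\ge0$ with compact support in $(0,\infty)$. The same formula shows that the iteration started from $\chi$ at level $n_0$ converges to $\Pi\chi+O(\theta^{n_0})$. For large $n_0$ this limit is a positive multiple of $G$. By (19), $\hat g_{n_0}$ dominates a positive multiple of $\chi$. All the operators are positive, so $A>0$.

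Now let $-1\le z\le-\lambda$. Then
$$\kappa^{-n}g(s_c+D\lambda^nz)=\lim_{j\to\infty}\kappa^j\hat g_{n+j}(z\lambda^{-j}).$$
By (19) and (20), consecutive terms of this sequence differ by at most $C\kappa^j\exp(-\delta\lambda^{-j})$. The same bound holds for the sequence in (18). Compare the two sequences at $j=\lfloor\sqrt n\rfloor$ by means of (20). This gives
$$g(s_c+D\lambda^nz)=A\kappa^n[\Gamma(z)+O(\theta^n)],$$
which is Eq. (7).

For $q=0$ we have $E\le1$, so $g$ is integrable and $\alpha>0$. For any $q$, apply $\Lambda$ to the inequality $Lf_*>c^\gamma\kappa_1f_*$. This gives $\lambda^\alpha>c^{q-1}$, so $\alpha<0$ when $q\ge1$.

*Statement (iii).* Put $z=(s-s_c)/(D\lambda^N)$. By (18), $g_N^*(s)=g_N(s)\Gamma(z)/G(z)$. Also $G(z)\ge\delta\min(1,|z|^{\alpha-1})$ for $z<0$. Choose $\varepsilon\in(0,1)$ with $\theta\kappa^\varepsilon<1$, where $\theta$ is the rate in (20).

If $|z|\le\lambda^{-\varepsilon N}$, then (20) and (7) give
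$$g_N(s)=A\kappa^NG(z)\big[1+O((\theta\kappa^\varepsilon)^N)\big],\qquad g(s)=A\kappa^N\Gamma(z)\big[1+O(\lambda^{\delta(1-\varepsilon)N})\big].$$

If $|z|>\lambda^{-\varepsilon N}$, then (19) gives $|g-g_N|\le C\kappa^Ne^{-\delta|z|}$. It also gives $g_N\ge\delta^{N+1}$, because $f$ and all the $\bar F_n$ are bounded below on $[0,s_c]$. Moreover, $\Gamma/G-1=O(|z|^{1-\alpha}e^{-\delta|z|})$.

In both cases $g_N^*/g-1$ is geometrically small in $N$. Integration proves (9).

### 2.6 Presence of the oscillations

A periodic amplitude could still be a constant. We exclude this by showing that $\Gamma$ is almost periodic in the imaginary part of $\gamma$, whereas a pure power law is not.

An isolated simple eigenvalue and its projection depend analytically on the operator [19]. Hence $\kappa$ and $G$ are real-analytic for $\gamma\in(1,\infty)$. The first bound in (17) is locally uniform for complex $\gamma$, so $\Gamma(z)$ is analytic as well.

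Now write
$$c^{-\gamma}L(\gamma)=L_1+\sum_{j=2}^c\epsilon_jL_j,\qquad \epsilon_j=j^{-\gamma}.$$
By Lemma 6 and Eq. (13), $\kappa_1$ is a simple dominant eigenvalue of $L_1$. So $\kappa$, $G$ and $\Gamma$ continue analytically to a half-plane $\mathrm{Re}\,\gamma>\gamma_0$. There,
$$\ln\kappa=\gamma\ln c+k(\epsilon),$$
where $k$ and $G$ are analytic functions of $\epsilon=(\epsilon_2,\dots,\epsilon_c)$ near zero. In particular, $\Gamma(z;\gamma)$ depends on $\gamma$ only through the numbers $2^\gamma,\dots,c^\gamma$, and it depends on them continuously.

The function $P$ is constant exactly when
$$\Gamma(-\lambda^t;\gamma)=e^{t\ln\kappa}\,\Gamma(-1;\gamma)\qquad\text{for all }t\in[0,1].\tag{21}$$
Suppose that this holds on a set of $\gamma$ with an accumulation point in $(1,\infty)$. Then it holds throughout the half-plane.

Fix a real $\gamma>\gamma_0$. By Dirichlet's theorem on simultaneous approximation, there are $\tau_l\to\infty$ such that $j^{i\tau_l}\to1$ for all $j\le c$. Then
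$$\Gamma(z;\gamma+i\tau_l)\to\Gamma(z;\gamma)>0,$$
and $k(\epsilon)$ converges to its value at $\gamma$. Comparing (21) at $\gamma+i\tau_l$ and at $\gamma$, we get $c^{it\tau_l}\to1$ for every $t\in[0,1]$. By dominated convergence, $\int_0^1c^{it\tau_l}dt\to1$. But this integral is $O(1/\tau_l)$, a contradiction.

For $c=2$, the Fourier coefficients of $P$ are
$$P_n(\gamma)=\int_0^1\Gamma(-\lambda^t;\gamma)\,e^{-t\ln\kappa+2\pi int}\,dt.$$
In the half-plane, the shift $\gamma\to\gamma+2\pi in/\ln2$ leaves $\Gamma$ unchanged and adds $2\pi in$ to $\ln\kappa$. Thus
$$P_n(\gamma+2\pi in/\ln2)=P_0(\gamma),$$
and the right side is positive for real $\gamma$. So no $P_n$ vanishes identically, and its zeros are isolated. This proves (iv) and completes the proof of the Theorem. ∎

## 3 Comparison with earlier laws

Let $0<\alpha<1$, which is the case for $q=0$. We have $s_c-s=p_c^\rho(p_c-p)[1+O(p_c-p)]$, so integration of (7) gives
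$$E(p)=E(p_c)-(p_c-p)^\alpha\big[\tilde P(\ln(p_c-p))+O((p_c-p)^\delta)\big].\tag{22}$$
Up to a shift of its argument and a positive factor, $\tilde P(t)$ equals $\int_0^\infty e^{-\alpha y}P(t-y)\,dy$. It therefore contains exactly the same harmonics as $P$.

Equation (1), which is assumed in [3,4], consists of the mean and the first harmonic of Eq. (22). Its frequency is now fixed by the model:
$$\omega=\frac{2\pi}{\ln(1/\lambda)},\qquad \frac{4\pi}{\ln c}\le\omega\le\frac{2\pi}{\ln[1/(w_1\sqrt c)]}.$$

The formula of Moura and Yukalov is
$$E^*(p)=E(p_c)\exp\{\tau x^\alpha[1+\mu\cos(\omega\ln x+\varphi)]\},\qquad x=1-p/p_c.$$
It is positive at zero load, so its relative error is unbounded as $p\to0$. The same is true of the many-harmonic version [5]. The second-order formula [4] can be made to vanish at zero load, but nothing is known about its error between the two ends. All three use $E(p_c)$ as a normalization, and in the bundle this quantity is infinite for $q\ge1$.

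Each approximant (8) vanishes at zero load, increases with pressure, and has the exact exponent, frequency and shape of the oscillations. It consists of a finite iteration of Eq. (4), multiplied by rescaled copies of one universal factor $U$. By (9), its relative error is controlled on the whole interval, including the crossover to the critical region.

By statement (i), the law describes a single large sample, so the oscillations do not depend on averaging over specimens. On the other hand, the earlier formulas presuppose no mechanical model and have been fitted to measurements. No comparison with experimental data is made here.

## 4 Conclusion

For the hierarchical bundle, the law of energy release on the whole interval of pressures is given by Eqs. (4) and (5). Its critical form is Eq. (7), and its uniformly convergent self-similar approximants are given by Eq. (8).

The universality of $\alpha$ and $\omega$ conjectured in [3] holds in this model, and it extends to the entire shape of $P$. The threshold distribution affects only the critical point, the amplitude and the phase. The loading history enters only through the clock $s=\int p^\rho dt$ and the factor $p^q$. The exponents may, however, depend on $c$ and $\rho$, and $\alpha$ also on $q$.

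Three questions remain open. The proof requires $w_1<c^{-1/2}$, which includes $c=3$, $\rho=2$, but excludes the often simulated case $c=\rho=2$. It also requires log-concave thresholds. Finally, statement (iv) does not locate the exceptional set, so it does not certify oscillations at a value of $q$ chosen in advance.

## References

[1] J.-C. Anifrani, C. Le Floc'h, D. Sornette and B. Souillard, J. Phys. I France **5** (1995) 631.

[2] A. Johansen and D. Sornette, Eur. Phys. J. B **18** (2000) 163.

[3] A. Moura and V.I. Yukalov, *Self-similar extrapolation for the law of acoustic emission before failure of heterogeneous materials*, arXiv:cond-mat/0302258.

[4] V.I. Yukalov, A. Moura and H. Nechad, *Self-similar law of energy release before materials fracture*, arXiv:cond-mat/0401496.

[5] V.I. Yukalov, E.P. Yukalova and D. Sornette, *Self-similar bridge between regular and critical regions*, arXiv:2503.23386.

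[6] W.I. Newman, A.M. Gabrielov, T.A. Durand, S.L. Phoenix and D.L. Turcotte, Physica D **77** (1994) 200.

[7] W.I. Newman, D.L. Turcotte and A.M. Gabrielov, Phys. Rev. E **52** (1995) 4827.

[8] H. Saleur, C.G. Sammis and D. Sornette, J. Geophys. Res. **101** (1996) 17661.

[9] M. Vázquez-Prada, J.B. Gómez, Y. Moreno and A.F. Pacheco, *Time to failure of hierarchical load-transfer models of fracture*, arXiv:cond-mat/9906031.

[10] J. Wehr and J.-M. Woo, J. Stat. Phys. **104** (2001) 777; L. Goldstein, Ann. Appl. Probab. **14** (2004) 1950.

[11] B. Derrida, C. Itzykson and J.M. Luck, Commun. Math. Phys. **94** (1984) 115.

[12] O. Costin and G. Giacomin, arXiv:1206.1468; B. Derrida and G. Giacomin, arXiv:1303.5971.

[13] L. Lovász and S. Vempala, Random Struct. Algorithms **30** (2007) 307.

[14] S. Bobkov and M. Ledoux, Mem. Amer. Math. Soc. **261** (2019), no. 1259.

[15] B. Efron, Ann. Math. Statist. **36** (1965) 272.

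[16] S. Karlin, *Total Positivity* (Stanford University Press, 1968); M. Shaked and J.G. Shanthikumar, *Stochastic Orders* (Springer, 2007), Sec. 1.C.

[17] M. Hairer and J.C. Mattingly, Progr. Probab. **63** (2011) 109.

[18] R.D. Nussbaum, in *Fixed Point Theory*, Lecture Notes in Math. **886** (Springer, 1981), p. 309.

[19] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Ch. VII.
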